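# A CHOWLA–SELBERG FORMULA FOR ARBITRARY POTENTIALS ON THE TORUS, WITH AN APPLICATION TO THE WHEELER–DEWITT DETERMINANT

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized Chowla–Selberg formula evaluates the determinant of $-\Delta+q$ on a two-torus for constant $q$. We extend it to every positive operator $-\Delta+V(x)$ with smooth potential, and then to every Riemannian metric on the torus. The constant $q$ is replaced by a plane set of area $\pi\int V$, built from the spectral gaps. The leading term becomes the logarithmic potential of this set, and the Bessel functions become integrals of the exponential of its Cauchy transform. For real-analytic $V$ all the series converge exponentially. The formula is applied to the determinant that arises in the Wheeler–DeWitt quantization of (2+1)-dimensional gravity.

## 1. Introduction

In his study of the Wheeler–DeWitt equation in 2+1 dimensions, Carlip [1] was led to the determinant of
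$$D=-\Delta+V(x)$$
on the flat torus $\mathbb C/\Lambda$ of unit area, $\Lambda=\tau_2^{-1/2}(\mathbb Z+\tau\mathbb Z)$. The potential depends on the conformal factor of the spatial metric and is in general not constant. Elizalde [2] treated the operator $D_0=-\Delta+q$, where $q=\int V$, by extending the Chowla–Selberg formula [3] to inhomogeneous Epstein zeta functions. His formula was later carried over to all dimensions and arbitrary characteristics [4].

These results rely on an explicit spectrum. For $D$ itself one has a perturbation series in $V-q$ [1], gluing formulas that lead to another operator determinant [5], and, on curved surfaces, expansions in the mass and expressions through Green functions [6].

Here we remove the restriction to constant potentials. Throughout, $V$ is smooth and real, and the lowest eigenvalue $\mu_0$ of $D$ is positive. The potential may change sign. Determinants are zeta-regularized.

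Call $y\in\mathbb R^2$ an *exponent* if $D\psi=0$ has a Bloch solution on the plane with $e^{y\cdot x}|\psi|$ periodic. The vectors that are not exponents fill convex gaps, labelled by points $\ell\in\Lambda$. Translating the gap with label $\ell$ by $\pi\ell$ gives a *droplet* $S_\ell$. Put
$$S=\bigcup_{\ell\in\Lambda}S_\ell,\qquad f(w)=\frac1\pi\int_S\frac{d^2w'}{w-w'}.\tag{1}$$
We shall prove that $S$ has area $\pi q$ and that
$$\log\det D=-\frac1{2\pi^2}\int_S\log|w|\,d^2w-{\sum_{\ell\in\Lambda}}'J_\ell,\tag{2}$$
$$J_\ell=\frac1\pi\,\mathrm{Re}\int_0^\infty\left[e^{-\frac12\left(t|\ell|^2+\ell f(t\ell)\right)}-e^{-t|\ell|^2}\right]dt.\tag{3}$$
The prime omits $\ell=0$. For constant $V$ the set $S$ is a disc, up to isolated points, and $J_\ell$ is a Bessel function.

The geometry behind (2) has several precedents. For lattice operators with positive weights, the spectral curve covers the set of exponents at most twice, and its Ronkin function solves a Monge–Ampère equation [7,8,9]. In the continuum, the Fermi curve of a positive analytic potential is an M-curve [10]. Our Lemmas 1 and 3 are versions of these facts, and we prove them in the form we need. Passing from a Monge–Ampère equation to a holomorphic function is a classical device [11]. The area identity has analogues for Hill's equation and for the Willmore functional [12]. What is new, to our knowledge, is the evaluation (2)–(3), together with its convergence estimates and consequences.

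Section 2 treats constant potentials and Section 3 complex quasi-momenta. The formula is derived in Section 4 and applied to gravity in Section 5. Section 6 recovers the droplets from their areas, and Section 7 contains the conclusions.

## 2. Case V = constant

We identify plane vectors with complex numbers and write $a\cdot b=\mathrm{Re}(\bar ab)$ and $a\wedge b=\mathrm{Im}(\bar ab)$. The dual lattice is $\Lambda^*=2\pi i\Lambda$. Brackets $\langle\ \rangle$ denote the average over $\kappa\in\mathbb C/\Lambda^*$.

Let $k=(\kappa,y)$ denote the point of $\mathbb C^2$ with real part $\kappa$ and imaginary part $y$. Then
$$\alpha=k_1+ik_2=\kappa+iy,\qquad \beta=k_1-ik_2=\bar\kappa+i\bar y$$
are holomorphic coordinates. Let $D(k)=-(\nabla+ik)^2+V$ act on periodic functions. Its kernel gives the Bloch solutions with quasi-momentum $k$. The eigenvalues of $D_0(k)$ are $\sigma_p+q$, where
$$\sigma_p=(p+\alpha)(\bar p+\beta),\qquad p\in\Lambda^*.$$

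For real $k$, Poisson summation in the heat trace gives the known formula [2,4]
$$\log\det D_0(\kappa,0)=\frac q{4\pi}(1-\log q)-{\sum_\ell}'J^0_\ell\cos(\kappa\cdot\ell),\qquad J_\ell^0=\frac{\sqrt q\,K_1(\sqrt q|\ell|)}{\pi|\ell|}.\tag{4}$$

To continue it in $k$, split the heat integral at time 1. With a real constant $C$, the determinant becomes
$$P_0(k)=\exp\Big[C-\sum_pE_1(\sigma_p+q)-{\sum_\ell}'e^{ik\cdot\ell}\int_0^1e^{-qt-|\ell|^2/4t}\frac{dt}{4\pi t^2}\Big].$$
Here $E_1$ is the exponential integral. The function $e^{-E_1(z)}$ is entire, and its only zero is a simple one at $z=0$. So $P_0$ is entire and periodic, with the zeros of the factors $\sigma_p+q$.

Put $u_0(y)=\pi\langle\log|P_0(\kappa,y)|\rangle$. Unfolding the sum over $p$ gives
$$u_0(y)=\pi C-\frac1{4\pi}\int_{\mathbb R^2}\mathrm{Re}\,E_1(\sigma_0+q)\,d^2\kappa,$$
which depends only on $r=|y|$. Take $y=(r,0)$, differentiate in $r$, and move the $k_1$ contour to the real axis, where the integrand is odd. One pole is crossed when $\kappa_2^2+q<r^2$, and it contributes $2\pi$. Hence
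$$u_0'(r)=\sqrt{(r^2-q)_+},\qquad u_0(0)=\tfrac q4(1-\log q).$$

We shall also use $U_0(w)=\min_y[u_0(y)+\frac12|w-y|^2]$. At the minimum $|w|=r+u_0'(r)$ and $U_0'=u_0'$, so that
$$U_0(w)=\tfrac14|w|^2-\tfrac q2\log|w|\qquad(|w|\ge\sqrt q).\tag{5}$$

## 3. Case of complex quasi-momentum

Write $W=V-q$, with Fourier coefficients $W_p$, and $G(k)=D_0(k)^{-1}$. Define
$$P(k)=P_0(k)\,{\det}_2\big(1+WG(k)\big),$$
where $\det_2$ is the Hilbert–Schmidt determinant [13].

The matrix of $WG$ has entries $W_{p'-p}/(\sigma_p+q)$ and zero diagonal. Thus $\det_2$ is the limit of ordinary finite determinants, and a vanishing factor $\sigma_p+q$ of $P_0$ can be absorbed into the $p$-th column. It follows that $P$ is entire and vanishes exactly when $D(k)$ has a kernel. It is periodic and even, and $P(-\kappa,y)=\overline{P(\kappa,y)}$.

For real $k$ we have $P(k)=\det D(k)$. Indeed, the operators $D_t=D_0(k)+tW$, $0\le t\le1$, are positive, and $\mathrm{Tr}\,WD_0(k)^{-s}=0$. Differentiating the zeta function therefore gives
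$$\partial_t\log\det D_t=\mathrm{Tr}\,W(D_t^{-1}-G)=\partial_t\log{\det}_2(1+tWG).\tag{6}$$

We need the following elementary fact.

(∗) *If holomorphic functions $F_j$ on a ball in $\mathbb C^2$ converge locally uniformly to $F\not\equiv0$, then $\log|F_j|\to\log|F|$ locally in $L^1$ on the real plane.*

To see this, apply Weierstrass preparation in a real direction. Locally, each $F_j$ is a monic polynomial of fixed degree with bounded coefficients, times a factor bounded above and below. The logarithms are then locally bounded in $L^2$, and they converge almost everywhere.

The Ronkin function
$$u(y)=\pi\langle\log|P(\kappa,y)|\rangle$$
is therefore finite. It is even, and it is convex because $\log|P|$ is plurisubharmonic. The Laplacian of $\log|P|$ is a positive measure whose support is the curve $P=0$. Averaging, we see that the support of $\Delta u$ is the set of exponents. Off this set $u$ is convex and harmonic, hence locally affine.

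We recall the standard properties of the principal eigenvalue [14]. The operator $D(0,y)$ has exactly one eigenvalue $\mu(y)$ with a positive eigenfunction $\chi$. This eigenvalue is algebraically simple, and $\mu$ is analytic and concave. Testing the equation against $\chi$ and $1/\chi$ gives
$$\mu_0-|y|^2\le\mu(y)\le q-|y|^2 .$$
So $\Sigma=\{\mu\ge0\}$ is compact and convex, it contains the disc of radius $\sqrt{\mu_0}$, and $\nabla\mu\neq0$ on $\partial\Sigma$.

If $\mu(y)>0$, the maximum principle for $\psi/(e^{-y\cdot x}\chi)$ excludes a Bloch solution $\psi$ with exponent $y$. Since $u$ is even, it is constant on $\Sigma$.

**Lemma 1.** *For every $y$, the Bloch solutions with exponent $y$ span a space of dimension at most two.*

*Proof.* We use the reduction to a generalized analytic function, as in [15]. Choose $y_0\in\partial\Sigma$ with $y_0\ne y$, and let $\phi$ be the positive Bloch solution with exponent $y_0$. Let $\psi\not\equiv0$ be a real element of the span, and put
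$$F_1=\phi\,\partial\psi-\psi\,\partial\phi,\qquad F=e^{(y+y_0)\cdot x}F_1 .$$
The function $F$ is bounded and almost periodic. It is not identically zero, because $e^{y\cdot x}\psi$ is bounded and $e^{y\cdot x}\phi$ is not. The equations for $\phi$ and $\psi$ give
$$\bar\partial F_1=(\bar\partial\log\phi)F_1-(\partial\log\phi)\bar F_1,$$
and so $|\bar\partial F|\le C|F|$.

Take a disc of radius $R$ centred at a fixed point where $F\ne0$. Let $b$ be the Cauchy transform of $\bar\partial F/F$ on this disc, the quotient being set to zero where $F=0$. Then $b$ is continuous, $|b|\le2CR$, and $Fe^{-b}$ is holomorphic. Hence the zeros of $F$ are isolated and have positive index. By Jensen's formula there are $O(R)$ of them in the disc of radius $R/2$.

A zero of positive index survives small uniform perturbations. By almost periodicity, a single zero would therefore produce at least $cR^2$ zeros in that disc. So $F$ has no zeros.

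The real-linear map $\psi\mapsto F(0)\in\mathbb C$ is thus injective. Since the span is closed under conjugation, the lemma follows. ∎

**Lemma 2.** *As $|y|\to\infty$, $\ \big\langle\,\big|\log|P/P_0|\,\big|\,\big\rangle\to0$. In particular $u-u_0\to0$.*

*Proof.* Let $y_j\to\infty$. It suffices to prove convergence along a subsequence. Write $k=(0,y_j)+k'$, with $k'$ in a fixed ball whose real points contain a fundamental domain in their interior. Then
$$\sigma_p=(p+iy_j+\alpha')(\overline{p-iy_j}+\beta').$$
Fix $L$ with $|\alpha'|,|\beta'|\le L/2$. Let $I_j$ be the set of $p$ within distance $L$ of $\pm iy_j$. Its cardinality is bounded. Outside it, for large $j$, we have $|\sigma_p+q|\ge\frac18|p+iy_j||p-iy_j|$, and so
$$\sum_{p\notin I_j}|\sigma_p+q|^{-2}=O(|y_j|^{-2}\log|y_j|).$$

Put $g_j=\prod_{p\in I_j}(\sigma_p+q)/(2|y_j|)$. Along a subsequence, $g_j$ converges to a nonzero product $g$ of affine functions of $k'$.

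The function $g_jP/P_0$ is the determinant of $1+WG$ with its columns in $I_j$ rescaled. The diagonal of this matrix is bounded, equals 1 outside $I_j$, and has product $g_j$. Its off-diagonal part tends to zero in Hilbert–Schmidt norm. Since $\det_2$ is uniformly continuous on bounded sets, $g_jP/P_0\to g$ uniformly. Now apply (∗) to both sequences. ∎

**Lemma 3.** *The function $u$ is $C^1$. The sets $H_\ell=\{y:\nabla u(y)=\pi\ell\}$, $\ell\in\Lambda$, are compact, convex, disjoint and locally finite. On their complement $\Omega$ the function $u$ is real analytic, and the zeros of $P(\cdot,y)$ are exactly $\kappa=\pm i\nabla u(y)$ modulo $\Lambda^*$.*

*Proof.* By Lemma 1 there are two possibilities for the zeros of $P(\cdot,y)$:

(a) they all lie in $\frac12\Lambda^*$, or there are none;

(b) they form one pair $\pm\kappa$ with $\kappa\notin\frac12\Lambda^*$.

Choose a basis of $\Lambda$ with $\ell_1\wedge\ell_2=1$, and put $\theta_j=\kappa\cdot\ell_j$ and $t_j=y\cdot\ell_j$. Let $N(\theta_2)$ be the winding number of $P$ along the $\theta_1$-circle. The average of $\log|P|$ over that circle is convex in $t_1$, with derivative $-N$ whenever the circle contains no zero. By monotone convergence,
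$$\partial u/\partial t_1=-\pi\langle N\rangle$$
at every $y$. The same argument applies to $t_2$. A convex function with partial derivatives everywhere is $C^1$.

The function $N$ is even, and it jumps only when the circle crosses a zero. In case (a) it is almost everywhere constant, so $\nabla u\in\pi\Lambda$.

In case (b), let $d$ be the index of the zero $\kappa$, so that $-\kappa$ has index $-d$. Then $N$ drops by $d$ on crossing $\kappa$. Modulo $\pi$ we obtain $\partial u/\partial t_1\equiv-d\theta_2$ and $\partial u/\partial t_2\equiv d\theta_1$. Since $i\kappa=\theta_1\ell_2-\theta_2\ell_1$, this says
$$\nabla u(y)\equiv d\,i\kappa\pmod{\pi\Lambda}.\tag{7}$$

By Lemma 2, $u$ grows quadratically, and the statements about the $H_\ell$ follow. The open set $\Omega$ is connected, because a segment meets only finitely many $H_\ell$ and can be led around each of them. All points of $\Omega$ are in case (b).

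Near a zero of type (b), parametrize a branch of the curve $P=0$ injectively by a disc. By Lemma 1 its imaginary part is an injective harmonic map. Lewy's theorem [16] states that such a map of a plane domain has nonvanishing Jacobian. So the zero $\kappa$ is locally a real-analytic function of $y$, and $d$ is locally constant. By (7), $u$ is real analytic on $\Omega$.

It remains to remove the ambiguities in (7). Let $y_0\in\partial\Sigma$. Near $(0,y_0)$, the function $P$ is a nonvanishing multiple of the analytic continuation of the simple eigenvalue $\mu$. Hence $dP\neq0$ there.

A complex curve cannot lie in the totally real plane $\kappa=0$. There are therefore zeros of type (b) arbitrarily close to $(0,y_0)$. At these zeros the curve is transverse to the fibres $y=\mathrm{const}$, by Lewy's theorem, so $d=\pm1$. Both $\kappa$ and $\nabla u(y)$ are small, and (7) becomes the equality $\nabla u=\pm i\kappa$.

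Thus the real-analytic function $P(i\nabla u(y),y)$ vanishes on an open subset of $\Omega$, and hence on all of $\Omega$. The two zeros $\pm i\nabla u(y)$ are distinct modulo $\Lambda^*$, so Lemma 1 leaves room for no others. ∎

In particular, the set of exponents is $\overline\Omega$, and the gaps of Section 1 are the nonempty interiors of the $H_\ell$. We define
$$S_\ell=H_\ell+\pi\ell,\qquad a_\ell=\mathrm{area}(S_\ell).$$

## 4. The general case

We compute the Fourier series of $\log\det D(\kappa,0)$ in four steps.

**(i) The droplets.** Put
$$U(w)=\min_y\left[u(y)+\tfrac12|w-y|^2\right].$$
The minimizer is given by $w=y+\nabla u(y)$, which is a homeomorphism of the plane. The function $U$ is convex, and $\nabla U(w)=\nabla u(y)$ is 1-Lipschitz. Thus $S_\ell=\{\nabla U=\pi\ell\}$.

Define
$$h=\tfrac14|w|^2-U,\qquad f=4\partial h=\overline{y-\nabla u}.$$
We shall see in step (ii) that this $f$ agrees with (1).

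For $y\in\Omega$, the zero $(i\nabla u,y)$ of $P$ has coordinates
$$\alpha=iw,\qquad\beta=if(w).\tag{8}$$
Outside $S$, the graph of $f$ is therefore a smooth surface contained in a complex curve. So $f$ is holomorphic there, and $\Delta h=\bar\partial f=0$.

In the interior of a droplet $\Delta h=1$, and the boundaries of the droplets have measure zero. Since $\nabla h$ is Lipschitz, we conclude that
$$\Delta h=\bar\partial f=1_S\tag{9}$$
in the sense of distributions.

**(ii) The constant term.** Lemma 2 gives $U-U_0\to0$ at infinity, because both minimizers tend to infinity with $w$. By (5), $h=\frac q2\log|w|+o(1)$. Jensen's formula on the circle of radius $r$ about $w$ then reads
$$\frac q2\log r-h(w)+o(1)=\frac1{2\pi}\int_S\log^+\frac r{|w-w'|}\,d^2w'.$$
Dividing by $\log r$ shows that $S$ has area $\pi q$. Subtracting $\frac q2\log r$ and using monotone convergence gives
$$h(w)=\frac1{2\pi}\int_S\log|w-w'|\,d^2w'.\tag{10}$$
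This proves (1).

For any set $X$, the integral $\frac1\pi\int_X|w-w'|^{-1}d^2w'$ is at most $2\sqrt{\mathrm{area}(X)/\pi}$. Hence $|f|\le2\sqrt q$, and $f\to0$ at infinity.

Finally, $u(0)=U(0)=-h(0)$, because $u$ is minimal at the origin. Therefore
$$\langle\log\det D(\kappa,0)\rangle=\frac{u(0)}\pi=-\frac1{2\pi^2}\int_S\log|w|\,d^2w.$$

**(iii) The other coefficients.** Fix $\ell\ne0$ and put $\hat\ell=\ell/|\ell|$. Define
$$g(t)=\langle\cos(\kappa\cdot\ell)\log|P(\kappa,t\hat\ell)|\rangle,\qquad v(t)=\hat\ell\cdot\nabla u(t\hat\ell).$$
The function $v$ is continuous and nondecreasing, and $|v(t)-t|\le2\sqrt q$.

Let $s$ be the component of $\kappa$ along $\hat\ell$. Then $(\partial_s^2+\partial_t^2)\log|P|$ is a positive measure carried by the zeros of $P$, and its average over $\kappa$ is $dv/\pi$. The measure $dv$ gives no mass to the set of $t$ with $t\hat\ell\notin\Omega$. For all other $t$, Lemma 3 locates the zeros. Testing against $\cos(\kappa\cdot\ell)$, we obtain
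$$g''-|\ell|^2g=\frac1\pi\cos(\ell\wedge\nabla u)\,dv .$$
Since $g$ is even, there is a constant $c$ such that
$$g(t)=c\cosh(|\ell|t)-\frac1{2\pi|\ell|}\int_{\mathbb R}e^{-|\ell||t-t'|}\cos\big(\ell\wedge\nabla u(t'\hat\ell)\big)\,dv(t').$$

The integral is bounded in $t$. By Lemma 2, $c$ therefore has the same value for $V$ as for the constant potential $q$. In the constant case $v(t)=\sqrt{(t^2-q)_+}$ for $t\ge0$, and the last term at $t=0$ equals $-J_\ell^0$. Comparison with (4) gives $c=0$. Hence
$$-g(0)=\frac1{\pi|\ell|}\int_0^\infty e^{-|\ell|t}\cos\big(\ell\wedge\nabla u(t\hat\ell)\big)\,dv(t).\tag{11}$$

We now show that this is $J_\ell$. Put $A=\frac12\bar\ell w$ and $B=\frac12\ell f(w)$, so that
$$A+B=\ell\cdot y+i\,\ell\wedge\nabla u,\qquad A-B=\ell\cdot\nabla u+i\,\ell\wedge y .$$
Let $\Gamma$ be the image in the $w$-plane of the ray $y=t\hat\ell$. Equation (11) becomes
$$-\pi|\ell|^2g(0)=\mathrm{Re}\int_\Gamma e^{-A-B}d(A-B)=2\,\mathrm{Re}\int_\Gamma e^{-A-B}dA-1 .$$
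Locally, $\Gamma$ is a finite union of segments and open analytic arcs, and the integrals are taken piece by piece.

The form $\mathrm{Re}(e^{-A-B}dA)$ has locally Lipschitz coefficients, and it is closed. Indeed, (9) gives
$$dB\wedge dA=\tfrac i2|\ell|^2\,1_S\,d^2w,$$
while $e^{-A-B}$ is real on each $S_{\ell'}$, where $\mathrm{Im}(A+B)=\pi\,\ell\wedge\ell'\in\pi\mathbb Z$.

The path $\Gamma$ stays within distance $2\sqrt q$ of the ray $w=t\ell$, and the integrand decays exponentially. We may thus replace $\Gamma$ by that ray. This gives $-g(0)=J_\ell$, with $J_\ell$ as in (3).

**(iv) Convergence.** Since $u$ is constant on $\Sigma$, the function $v$ vanishes on $[0,\sqrt{\mu_0}]$. Bound the cosine in (11) by 1 and integrate by parts. The result is
$$|J_\ell|\le\frac{e^{-\sqrt{\mu_0}|\ell|}}{\pi|\ell|}\left(3\sqrt q+\frac1{|\ell|}\right).\tag{12}$$

To estimate the areas, let $\omega(p)=(1+|p|)^Ne^{\eta|p|}$ with $N,\eta\ge0$, and assume that $M=\sum_p\omega(p)|W_p|$ is finite. Put $n=2\pi i\ell$.

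A point of $\partial S_\ell$ has the form $w=2\pi\ell+\bar\xi$, where $\xi=f(w)$ is uniformly small for large $\ell$. By (8) and continuity, $D(k)$ has a kernel at the point $k$ for which
$$\sigma_p=(p+n+i\bar\xi)(\bar p+i\xi).$$

Let $\xi$ range over a small fixed disc. For $p\ne0,-n$, the quantities $(\sigma_p+q)^{-1}$ and their first derivatives in $\xi,\bar\xi$ are uniformly $O(1/|n|)$. These modes can be eliminated by a Neumann series. Since $\sigma_{-p-n}=\overline{\sigma_p}$, what remains is a matrix
$$\begin{pmatrix}m&b\\ \bar b&\bar m\end{pmatrix},\qquad m=in\xi-|\xi|^2+q+\varepsilon(\xi),$$
where $\varepsilon$ has Lipschitz constant $O(1/|n|)$.

Each term of the series for $b$ contains Fourier coefficients whose indices add up to $n$. As $\omega$ is submultiplicative, $|b|\le2M/\omega(n)$ for large $n$. On $\partial S_\ell$ we have $|m|=|b|$, and the map $\xi\mapsto m$ expands distances by a factor of at least $|n|/2$. So $S_\ell$ has diameter at most $8M/(|n|\omega(n))$, and
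$$a_\ell=O\big(|\ell|^{-2}\,\omega(2\pi\ell)^{-2}\big).\tag{13}$$
Also, $\log|w|=O(\log|\ell|)$ on $S_\ell$.

The function $\log\det D(\kappa,0)$ is smooth and even, so it equals its cosine series. We have proved the main result.

**Theorem.** *Let $V$ be smooth and real, with $D=-\Delta+V>0$. The droplets $S_\ell$ are disjoint compact convex sets of total area $\pi\int V$. For every real $\kappa$,*
$$\boxed{\ \log\det D(\kappa,0)=-\frac1{2\pi^2}\sum_{\ell\in\Lambda}\int_{S_\ell}\log|w|\,d^2w-{\sum_{\ell\in\Lambda}}'J_\ell\cos(\kappa\cdot\ell),\ }\tag{14}$$
*with $J_\ell$ given by (3). The second series obeys the exponential bound (12), which involves only the lowest eigenvalue and the mean of $V$. The first series converges faster than any power, and exponentially if $V$ is real analytic.*

We call (14) the *droplet Chowla–Selberg formula*. For $V=q$, the central droplet is the disc $|w|\le\sqrt q$ and the others are points. Then $f=\bar w$ inside the disc and $f=q/w$ outside, and (14) reduces to (4).

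**The zeta function.** Let $S(t)$ and $J_\ell(t)$ refer to the potential $V+t$, and put
$$\Phi(t)=\frac1{2\pi^2}\int_{S(t)}\log|w|\,d^2w+\frac{q+t}{4\pi}\big(1-\log(q+t)\big)+{\sum_\ell}'J_\ell(t).$$
The function $\Theta(x)=\mathrm{Tr}\,e^{-xD}-e^{-qx}/(4\pi x)$ is $O(x)$ at the origin. The theorem says that $\Phi(t)=\int_0^\infty e^{-tx}\Theta(x)\,dx/x$. By Fubini's theorem, for any integer $N\ge0$ and $-1<\mathrm{Re}\,s<N$,
$$\zeta_D(s)=\frac{q^{1-s}}{4\pi(s-1)}+\frac1{\Gamma(s)\Gamma(N-s)}\int_0^\infty t^{N-s-1}(-\partial_t)^N\Phi(t)\,dt.\tag{15}$$
This range includes the Casimir value $s=-\frac12$.

For constant $V$, the first two terms of $\Phi$ cancel, and (15) becomes
$$\zeta_{D_0}(s)=\frac{q^{1-s}}{4\pi(s-1)}+\frac1{2\pi\Gamma(s)}{\sum_\ell}'\Big(\frac{|\ell|}{2\sqrt q}\Big)^{s-1}K_{s-1}(\sqrt q|\ell|).$$
This is the generalized Chowla–Selberg formula of [2], in the modular invariant form of [4] and with the zero mode included.

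**Curved tori.** Every smooth metric on the torus is isometric to one of the form $e^{2\varphi}|dx|^2$. Let $\Delta_\varphi$ be its Laplacian, and suppose that $-\Delta_\varphi+V>0$. We use Polyakov's variational argument [17,6].

The operators $A_t=e^{-2t\varphi}(-\Delta+e^{2\varphi}V)$ have constant heat coefficient with density $-\frac1{4\pi}(\frac t3\Delta\varphi+e^{2\varphi}V)\,d^2x$. The derivative $\partial_t\log\det A_t$ is the integral of $-2\varphi$ against this density. Therefore
$$\log\det(-\Delta_\varphi+V)=\log\det(-\Delta+e^{2\varphi}V)-\frac1{12\pi}\int|\nabla\varphi|^2+\frac1{2\pi}\int\varphi\,e^{2\varphi}V .\tag{16}$$
The first term on the right is given by (14). The formula thus covers every positive Schrödinger operator on every Riemannian two-torus.

## 5. Application of the formula to the Wheeler–DeWitt determinant

Carlip's gauge-fixed inner product contains the factor $\det^{1/2}D$, with
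$$V=\tfrac12T^2e^{2\lambda}+\tfrac12Ee^{-2\lambda}.$$
Here $T$ is the York time, which we take positive, and $\lambda(x)$ is the conformal factor. The symbol $E$ stands for the Laplacian on moduli space. As in the discussion of extrema in [1,2], we treat it as a positive number.

Equation (14) evaluates this factor for every smooth $\lambda$. Subtracting (4), and writing $S^0$ for the disc of radius $\sqrt q$, we obtain
$$\log\frac{\det D_0}{\det D}=\frac1{2\pi^2}\int_{S\triangle S^0}\left|\log\frac{|w|}{\sqrt q}\right|d^2w+{\sum_\ell}'(J_\ell-J_\ell^0).\tag{17}$$
We have used the equality of the areas of $S$ and $S^0$. This identity replaces the perturbation series (4.11) of [1], and it requires no smallness assumption.

Every term in (17) is nonnegative. By the method of images,
$$J_\ell=\int_0^\infty\frac{dt}t\int_{\rm cell}e^{-tD}(x,x+\ell)\,d^2x .$$
The Feynman–Kac formula and Jensen's inequality in $x$ then give $J_\ell\ge J_\ell^0$.

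Moreover, $|w|\ge|\nabla U(w)|=\pi|\ell|$ on $S_\ell$. Hence
$$\log\frac{\det D_0}{\det D}\ \ge\ \frac1{2\pi^2}{\sum_\ell}'a_\ell\log^+\frac{\pi|\ell|}{\sqrt q}.\tag{18}$$
The sign of the left side is classical. By (6), $\log\det(D_0+tW)$ is stationary at $t=0$, and it is strictly concave unless $W=0$. Equations (17) and (18) give the size of the suppression.

As a check, which is not part of the proofs, take $W=2\epsilon\cos(n\cdot x)$ with $|n|=2\sqrt q\sinh\vartheta$. To leading order two gaps open, each of area $\pi\epsilon^2/(2q\sinh2\vartheta)$. Their droplets lie at $|w|=\sqrt q\,e^{\vartheta}$. The first term of (17) is then
$$\frac{\epsilon^2\vartheta}{2\pi q\sinh2\vartheta}=\epsilon^2\int\frac{d^2p}{4\pi^2}\,\frac1{(|p|^2+q)(|p+n|^2+q)},$$
which is the one-loop diagram on the plane.

The global maximum can now be located. From (4),
$$\partial_q\log\det D_0=-\frac{\log q}{4\pi}+\frac1{2\pi}{\sum_\ell}'K_0(\sqrt q|\ell|).$$
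This decreases strictly from $+\infty$ to $-\infty$, so it has exactly one root $q_*(\tau)$ for every $\tau$. The approximate analysis of [2], which omits the zero mode and truncates the series, found roots only for $\tau_2\lesssim0.34$.

We also have $V\ge T\sqrt E$, with equality exactly at the solution $e^{2\lambda}=\sqrt E/T$ of the Hamiltonian constraint. With the renormalization scale implicit in the zeta function, there are two cases:

- If $T\sqrt E\ge q_*(\tau)$, the solution of the constraint is the unique global maximum of $\det D$ over all smooth $\lambda$.
- If $T\sqrt E<q_*(\tau)$, the global maxima are the two constant values of $\lambda$ for which $V=q_*(\tau)$.

## 6. An alternative treatment by means of a Coulomb gas

Formula (14) appears to require the shapes of all the gaps. In fact their areas suffice. For lattice operators, the areas are known to serve as coordinates on the space of spectral curves [8]. Here the droplets solve an explicit minimum problem, of the kind met in normal matrix models [18].

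Consider nonnegative densities $\rho_\ell$ with $\int\rho_\ell=a_\ell$, whose sum $\rho$ is bounded and has a finite second moment. Define
$$\mathcal F=\sum_\ell\int|w-2\pi\ell|^2\rho_\ell(w)\,d^2w-\frac1\pi\iint\log|w-w'|\,\rho(w)\rho(w')\,d^2w\,d^2w'.$$
This is the energy of charges $a_\ell$ held in harmonic wells at the points $2\pi\ell$.

**Proposition.** *The unique minimizer of $\mathcal F$ is $\rho_\ell=1_{S_\ell}$. Hence $\det D$ depends only on $\tau$ and the areas $a_\ell$.*

*Proof.* The family $1_{S_\ell}$ is admissible by (13). Let $\mathcal F_*$ be its energy, and put $\nu=\rho-1_S$. By (10),
$$\mathcal F-\mathcal F_*=4\sum_\ell\int\big(U-\pi\ell\cdot w\big)(\rho_\ell-1_{S_\ell})\,d^2w-\frac1\pi\iint\log|w-w'|\,\nu(w)\nu(w')\,d^2w\,d^2w' .$$
The convex function $U-\pi\ell\cdot w$ attains its minimum exactly on $S_\ell$. So each term of the sum is nonnegative, and it vanishes only if $\rho_\ell$ is supported in $S_\ell$.

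Since $\nu$ has total charge zero, the last term equals $\frac1{2\pi^2}\int|\hat\nu(\xi)|^2|\xi|^{-2}d^2\xi$. This is positive unless $\nu=0$. Together, the two equality conditions give $\rho_\ell=1_{S_\ell}$. ∎

The Lagrange multiplier of the central charge is $4U(0)$. The first term of (14) is therefore $1/4\pi$ times the chemical potential of the central droplet.

## 7. Conclusions

The main result is Eq. (14). It extends the generalized Chowla–Selberg formula from constant to arbitrary smooth potentials, subject only to the positivity of the operator. It keeps the form of the original: a leading term and an exponentially convergent lattice series of one-dimensional integrals. Equations (15) and (16) carry it over to the zeta function and to curved tori, and Eq. (17) gives Carlip's determinant for every conformal factor.

The formula is exact but not elementary. Its input is the rapidly decreasing sequence of gap areas, which must be obtained from $V$, just as the Hill discriminant must be in one dimension. We have not determined which sequences occur. The argument is specific to two dimensions, and it does not address the operator-ordering problem of [1].

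## References

[1] S. Carlip, Class. Quantum Grav. **11** (1994) 31, gr-qc/9309002.

[2] E. Elizalde, J. Phys. A **27** (1994) 3775, hep-th/9402155.

[3] S. Chowla and A. Selberg, Proc. Nat. Acad. Sci. USA **35** (1949) 371.

[4] E. Elizalde, Commun. Math. Phys. **198** (1998) 83, hep-th/9707257.

[5] D. Burghelea, L. Friedlander and T. Kappeler, J. Funct. Anal. **107** (1992) 34.

[6] F. Ferrari, S. Klevtsov and S. Zelditch, arXiv:1112.1352; A. Bilal and L. Leduc, arXiv:1606.01901.

[7] R. Kenyon, A. Okounkov and S. Sheffield, *Dimers and amoebae*, Ann. Math. **163** (2006) 1019.

[8] R. Kenyon and A. Okounkov, *Planar dimers and Harnack curves*, Duke Math. J. **131** (2006) 499.

[9] G. Mikhalkin and H. Rullgård, math/0010087; M. Passare and H. Rullgård, Duke Math. J. **121** (2004) 481; I. Krichever, arXiv:1310.8472.

[10] A. Ilina, I. Krichever and N. Nekrasov, arXiv:1903.01778. See also I. Krichever, Russian Math. Surveys **44**:2 (1989) 145.

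[11] K. Jörgens, Math. Ann. **127** (1954) 130; J. A. Gálvez, A. Martínez and P. Mira, math/0411325.

[12] V. A. Marchenko and I. V. Ostrovskii, Mat. Sb. **97** (1975) 540; P. G. Grinevich and M. U. Schmidt, J. Geom. Phys. **26** (1998) 51.

[13] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005), Ch. 9.

[14] R. G. Pinsky, *Positive Harmonic Functions and Diffusion* (Cambridge, 1995), Chs. 4 and 8.

[15] I. N. Vekua, *Generalized Analytic Functions* (Pergamon, 1962); C. Kenig, L. Silvestre and J.-N. Wang, Commun. PDE **40** (2015) 766.

[16] H. Lewy, Bull. Amer. Math. Soc. **42** (1936) 689.

[17] A. M. Polyakov, Phys. Lett. B **103** (1981) 207; B. Osgood, R. Phillips and P. Sarnak, J. Funct. Anal. **80** (1988) 148.

[18] P. B. Wiegmann and A. Zabrodin, Commun. Math. Phys. **213** (2000) 523.
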